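\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Cluster multicomplexes and pairs of multisets]
{Cyclic sieving, cluster multicomplexes, and pairs of multisets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rhoades \cite{Rh} established cyclic sieving phenomena for the rotation of
polygon multidissections in types A, B/C, and D. His proofs use
representations of general linear groups and the geometric realizations of
finite type cluster algebras. We give a short elementary proof of all three
results. It rests on one observation: recording where the edges begin and
end turns a symmetric multidissection into a pair of multisets, subject to
no condition other than their sizes.
\end{abstract}
\maketitle

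\section{Introduction and Background}

Suppose that a cyclic group $C = \langle c \rangle$ acts on a finite set
$X$, and let $\zeta$ be a root of unity of order $|C|$. For a polynomial
$X(q) \in \mathbb{N}[q]$, the triple $(X, C, X(q))$ \emph{exhibits the
cyclic sieving phenomenon (CSP)} of Reiner, Stanton, and White \cite{RSW} if
$c^d$ has exactly $X(\zeta^d)$ fixed points for every $d \geq 0$. Rotation
of polygon dissections was among the first examples \cite[Theorem 7.1]{RSW}.
Dissections are the faces of the type A cluster complex, and Eu and Fu
\cite{EuFu} found CSPs for the other types. Rhoades \cite{Rh} then treated
\emph{multidissections}, in which edges may be repeated and the sides of the
polygon are optional. We recall these objects type by type.

Label the vertices of the regular $N$-gon $\mathbb{P}_N$ clockwise by
$\mathbb{Z}_N$, and write $\rho$ for the rotation $i \mapsto i+1$. An
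\emph{edge} is a side or a diagonal. Two edges \emph{cross} if their
endpoints are four distinct vertices which alternate around the polygon. An
\emph{A-multidissection} of $\mathbb{P}_n$ is a finite multiset of pairwise
noncrossing edges. Elements of multisets are always counted with
multiplicity.

A \emph{C-edge} of $\mathbb{P}_{2n}$ is a diameter or a centrally symmetric
pair of nondiameter edges. Two C-edges cross if an edge of one crosses an
edge of the other. A \emph{C-multidissection} with $k$ edges is a multiset
of $k$ pairwise noncrossing C-edges.

A \emph{D-edge} is a C-edge which, if it is a diameter, is colored blue or
red. D-edges cross when the underlying C-edges do, except that diameters of
the same color never cross. A \emph{D-multidissection} is a finite multiset
of pairwise noncrossing D-edges. In this type a diameter counts as one edge
and a centrally symmetric pair counts as two. \emph{D-rotation} applies
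$\rho$ and exchanges the two colors.

Write $s_\lambda$ for the Schur function and $h_j$ for the complete
homogeneous symmetric function. The main results of \cite{Rh} are as follows.

\begin{thm}\label{main}
Fix $k \geq 0$. In each case below, $(X, C, X(q))$ exhibits the CSP.

\noindent 1. \cite[Theorem 2.5]{Rh}
For $n \geq 3$, the group $C = \mathbb{Z}_n$ acts by rotation on the set $X$
of A-multidissections of $\mathbb{P}_n$ with $k$ edges, and
\[
X(q) = q^{-k} s_{(k,k)}(1, q, \dots, q^{n-1}).
\]
2. \cite[Theorem 3.4]{Rh}
For $n \geq 2$, the group $C = \mathbb{Z}_n$ acts by rotation on the set $X$
of C-multidissections of $\mathbb{P}_{2n}$ with $k$ edges, and
\[
X(q) = h_{(k,k)}(1, q, \dots, q^{n-1}) = h_k(1, q, \dots, q^{n-1})^2.
\]
3. \cite[Theorem 4.6]{Rh}
For $n \geq 2$, the group $C = \mathbb{Z}_{2n}$ acts by D-rotation on the
set $X$ of D-multidissections of $\mathbb{P}_{2n}$ with $k$ edges, and
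\[
X(q) = \sum_{\ell=0}^{\lfloor k/2 \rfloor}
s_{(k-\ell,\ell)}(1, q^2, \dots, q^{2(n-1)}) \, h_{k-2\ell}(1, q^n).
\]
\end{thm}

Rhoades proves Parts 1 and 2 by computing traces on $GL_n(\mathbb{C})$-modules
with bases indexed by multidissections. These bases come from Kung and Rota
\cite{KR} and from Fomin and Zelevinsky \cite{FZ}, and the type A character
is found using the tableaux of Pylyavskyy \cite{Py}. For Part 3 he combines
the realization of the type D cluster algebra in \cite{FZ} with a second
character computation and a case-by-case folding bijection. He also notes
that Parts 1 and 2 are related by a sieve to the enumerations in
\cite{RSW, EuFu}.

The purpose of this paper is to prove Theorem \ref{main} with none of these
tools. In Section 2 we show, by removing one edge at a time, that a
D-multidissection of $\mathbb{P}_{2n}$ amounts to an \emph{arbitrary} pair
$(A,B)$ of multisets on $\mathbb{Z}_n$. The C-multidissections are the pairs
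with $|A| = |B|$, and A-multidissections with a rotational symmetry are
encoded in the same way. Sections 3, 4, and 5 read off the three parts of
the theorem. The only outside result we use is the Jacobi--Trudi identity for
two rows.

Our bijection is a form of cyclic parenthesis matching, which is a
well-known device. Reiner \cite{Re} used it to encode type B noncrossing
partitions by pairs of sets; see also \cite{RS}, and see \cite{ALPU} for
symmetric noncrossing matchings in the context of cyclic sieving. The closest
argument we know is that of Przytycki and Sikora \cite[Lemma 4]{PS}, who
recover a noncrossing configuration in an annulus from its starting points
by removing an innermost piece. Centrally symmetric diagonals are modeled by
arcs on a circle in \cite{EHR}. Trading one uncolored edge for two colored
ones is familiar from the tagged arcs of \cite{FST}, and it occurs in the
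folding bijection of \cite{Rh}. What we add is a version of the matching
which allows multiplicities and both colors, and the observation that it
yields all of Theorem \ref{main}.

We end this section with the facts we need about symmetric functions. The
polynomial $s_\lambda(x_1, \dots, x_n)$ is the generating function for
semistandard tableaux of shape $\lambda$ with entries at most $n$, and
$\sum_j h_j t^j = \prod_i (1 - x_i t)^{-1}$. With $h_{-1} = 0$, the
Jacobi--Trudi identity \cite[Theorem 7.16.1]{St} gives
\begin{equation}\label{jt}
s_{(a,b)} = h_a h_b - h_{a+1} h_{b-1} \qquad (a \geq b \geq 0).
\end{equation}
Let $M_p(u)$ be the number of $u$-element multisets on $\mathbb{Z}_p$. This
is zero unless $u$ is a nonnegative integer. The next lemma is the CSP for
multisets \cite[Theorem 1.1(a)]{RSW}.

\begin{lem}\label{multisets}
Let $\xi$ be a root of unity of order $n$, let $\omega = \xi^d$ have order
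$m$, and put $p = n/m$. The number of $j$-element multisets on
$\mathbb{Z}_n$ fixed by adding $d$ is
\[
h_j(1, \omega, \dots, \omega^{n-1}) = M_p(j/m).
\]
\end{lem}

\begin{proof}
Adding $d$ has $p$ orbits of size $m$, so the fixed multisets have
generating function
$\sum_j M_p(j/m) t^j = (1-t^m)^{-p} = \prod_{i=0}^{n-1} (1 - \omega^i t)^{-1}$.
\end{proof}

\section{Periodic Diagrams}

Fix a \emph{period} $p \geq 1$. An \emph{arc} is an interval $[i,j]$ with
integer endpoints and $0 < j-i \leq p$, taken up to translation by multiples
of $p$. It is \emph{long} if $j - i = p$ and \emph{short} otherwise.
Intervals $[i,j]$ and $[i',j']$ \emph{interlace} if $i < i' < j < j'$ or
$i' < i < j' < j$, and two arcs \emph{cross} if they have interlacing
representatives. No arc crosses itself, and any two distinct long arcs cross.

A \emph{diagram} is a finite multiset of pairwise noncrossing arcs. A
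\emph{D-diagram} is defined in the same way, except that every long arc is
colored blue or red and long arcs of the same color are allowed to cross. In
both cases the \emph{weight} is the number of long arcs plus twice the number
of short arcs.

For a D-diagram $f$, define a pair $\Phi(f) = (A,B)$ of multisets on
$\mathbb{Z}_p$ by reducing endpoints modulo $p$:
\begin{align*}
A &= \text{the left endpoints of the short arcs and the blue arcs of $f$,} \\
B &= \text{the right endpoints of the short arcs and the red arcs of $f$.}
\end{align*}
The map $\Phi$ commutes with translation. The weight of $f$ is $|A| + |B|$,
and the number of blue arcs minus the number of red arcs is $|A| - |B|$.

\begin{lem}\label{key}
The map $\Phi$ is a bijection from the D-diagrams of period $p$ to the pairs
of finite multisets on $\mathbb{Z}_p$.
\end{lem}

\begin{proof}
We show by induction on $|A| + |B|$ that $(A,B)$ has exactly one preimage.
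Membership of an integer in $A$ or $B$ is read modulo $p$. Call an interval
$[i,j]$ \emph{admissible} if $i \in A$, $j \in B$, and $0 < j - i < p$.

Suppose that no interval is admissible. Then a preimage has no short arcs, so
it must consist of a blue arc at each element of $A$ and a red arc at each
element of $B$. This is a D-diagram, since a blue arc and a red arc in
different positions would give an admissible interval.

Otherwise, let $[i,j]$ be a shortest admissible interval. No integer strictly
between $i$ and $j$ lies in $A$ or $B$. The two endpoints of a long arc are
congruent, so if $\Phi(f)$ is contained in $(A,B)$, then every endpoint of
every arc of $f$ lies in $A$ or $B$. Hence no arc of such an $f$ has an
endpoint strictly between $i$ and $j$.

By induction, $(A - \{i\}, B - \{j\})$ has a unique preimage. None of its
arcs crosses $[i,j]$, so adding $[i,j]$ gives a preimage of $(A,B)$. For
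uniqueness it suffices to show that every preimage $f$ of $(A,B)$ contains
$[i,j]$. Now $f$ has a short or blue arc $[i,j']$ and a short or red arc
$[i',j]$. By the previous paragraph, $j' \geq j$ and $i' \leq i$. If both
inequalities were strict, these arcs would cross, and they are not long arcs
of the same color. So one of them is $[i,j]$.
\end{proof}

For example, let $p = 4$, $A = \{1,3,3\}$, and $B = \{2,2,3\}$. The proof
removes $[1,2]$ and then $[3,6]$. What remains is $(\{3\},\{3\})$, which
gives a blue and a red copy of the long arc $[3,7]$.

\begin{cor}\label{uncolored}
For every $k \geq 0$ there are bijections, commuting with translation,

\noindent 1. from the diagrams of weight $k$ to the pairs $(A,B)$ with
$|A| = \lceil k/2 \rceil$ and $|B| = \lfloor k/2 \rfloor$;

\noindent 2. from the diagrams with $k$ arcs to the pairs $(A,B)$ with
$|A| = |B| = k$.
\end{cor}

\begin{proof}
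The long arcs of a diagram all coincide. Color half of them blue, rounding
up, and the rest red. This gives a D-diagram with $|A| - |B| \in \{0,1\}$.
Every such D-diagram arises exactly once: it has either at most one long arc
or long arcs of both colors, and in both cases its long arcs all coincide.
So Part 1 follows from Lemma \ref{key}. Part 2 follows from Part 1, because
doubling every long arc is a bijection from the diagrams with $k$ arcs to the
diagrams of weight $2k$.
\end{proof}

It remains to wrap the line around a polygon.

\begin{lem}\label{wrap}
Let $N = mp \geq 3$ with $m \geq 2$. Reduction modulo $N$ is a bijection from
the arcs of period $p$ to those $\rho^p$-orbits of edges of $\mathbb{P}_N$
which contain no crossing. Two arcs cross if and only if an edge of one orbit
crosses an edge of the other. Each orbit has $m$ edges, except that for
$m = 2$ a long arc gives a single diameter.
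\end{lem}

\begin{proof}
Each edge is the reduction of an interval $[i,j]$ with $0 < j - i \leq N/2$.
This interval is unique up to translation by multiples of $N$, or of $N/2$ in
the case of a diameter.

Two such intervals give crossing edges exactly when they interlace after one
is translated by a multiple of $N$. Indeed, two interlacing intervals together
span a length less than $N$, so their endpoints remain distinct and
alternating modulo $N$. Conversely, if the edges cross, translate the second
interval so that one endpoint lies strictly inside the first; its other
endpoint then lies outside the first.

The interval $[i,j]$ interlaces one of its translates by a multiple of $p$ if
and only if $j - i > p$. So the orbits with no crossing are those with
$j - i \leq p$. Such an orbit contains a diameter only when $m = 2$ and
$j - i = p = N/2$. All three assertions follow.
\end{proof}

In particular, the $\rho^p$-invariant A-multidissections of $\mathbb{P}_N$
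are in bijection with the diagrams of period $p$.

\section{Type A}

We first count all A-multidissections. This count is the two-row case of a
theorem of Pylyavskyy \cite{Py}, and it follows quickly from Lemma \ref{key}.

\begin{lem}\label{count}
The number of A-multidissections of $\mathbb{P}_n$ with $k$ edges is the
number of semistandard tableaux of shape $(k,k)$ with entries at most $n$.
\end{lem}

\begin{proof}
Write edges as intervals $[i,j]$ with $1 \leq i < j \leq n$, so that crossing
means interlacing. Let $a_1 \leq \dots \leq a_k$ be the left endpoints of a
multidissection and $b_1 \leq \dots \leq b_k$ its right endpoints. The edges
ending at $b_1, \dots, b_t$ all begin before $b_t$, so $a_t < b_t$. Thus the
two sequences are the rows of a semistandard tableau.

The edges may be viewed as short arcs of period $n$. This creates no
crossings, as the translates of $[1,n]$ by multiples of $n$ are disjoint. By
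Lemma \ref{key}, the tableau therefore determines the multidissection.

Conversely, the columns of any tableau form a multiset of edges with the
prescribed left and right endpoints. Among all such multisets, choose one
maximizing $\sum (j-i)^2$. It has no crossing, since for $i < i' < j < j'$,
replacing $[i,j], [i',j']$ by $[i,j'], [i',j]$ raises the sum by
$2(i'-i)(j'-j) > 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Part 1]
Let $\omega = \zeta^d$ have order $m$ and put $p = n/m$. Then $\rho^d$ and
$\rho^p$ generate the same group, so they have the same fixed points. The
case $m = 1$ is Lemma \ref{count}. In general, \eqref{jt} and Lemma
\ref{multisets} give
\[
X(\omega) = \omega^{-k} \left( M_p\Big(\frac{k}{m}\Big)^2
- M_p\Big(\frac{k+1}{m}\Big) M_p\Big(\frac{k-1}{m}\Big) \right).
\]

If $m = 2$, then $\omega = -1$, and for either parity of $k$ this equals
$M_p(\lceil k/2 \rceil) M_p(\lfloor k/2 \rfloor)$. By Lemma \ref{wrap} the
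fixed points are the diagrams of weight $k$, and Part 1 of Corollary
\ref{uncolored} gives the same number.

If $m \geq 3$, then $m$ cannot divide both $k+1$ and $k-1$. Also
$\omega^{-k} = 1$ when $m$ divides $k$, so $X(\omega) = M_p(k/m)^2$. By Lemma
\ref{wrap} the fixed points are the diagrams with $k/m$ arcs, and Part 2 of
Corollary \ref{uncolored} gives the same number.
\end{proof}

\section{Type B/C}

Take $m = 2$ and $p = n$ in Lemma \ref{wrap}. The C-edges of
$\mathbb{P}_{2n}$ become the arcs of period $n$, with diameters corresponding
to long arcs. Crossings are preserved, and $\rho$ becomes translation by $1$.

\begin{proof}[Proof of Theorem \ref{main}, Part 2]
The set $X$ is now the set of diagrams with $k$ arcs. Part 2 of Corollary
\ref{uncolored} identifies it with the set of pairs of $k$-element multisets
on $\mathbb{Z}_n$, where $\rho$ adds $1$ to every element. By Lemma
\ref{multisets}, the number of pairs fixed by $\rho^d$ is
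$h_k(1, \zeta^d, \dots, \zeta^{(n-1)d})^2 = X(\zeta^d)$.
\end{proof}

\section{Type D}

The identification of Section 4 turns the D-multidissections of
$\mathbb{P}_{2n}$ with $k$ edges into the D-diagrams of period $n$ and weight
$k$. By Lemma \ref{key}, these are the pairs $(A,B)$ of multisets on
$\mathbb{Z}_n$ with $|A| + |B| = k$. The rotation $\rho$, which keeps colors,
adds $1$ to every element of $A$ and $B$. D-rotation is $r = \rho\sigma$,
where the color exchange $\sigma$ commutes with $\rho$.

\begin{proof}[Proof of Theorem \ref{main}, Part 3]
Here $\zeta$ has order $2n$. Fix $d$, put $\omega = (\zeta^2)^d$, and let
$h_j$ and $s_\lambda$ stand for their values at
$(1, \omega, \dots, \omega^{n-1})$. Summing \eqref{jt} gives the telescoping
identity
\begin{equation}\label{pieri}
h_a h_b = \sum_{\ell=0}^{\min(a,b)} s_{(a+b-\ell,\,\ell)}.
\end{equation}

If $d$ is even, then $r^d = \rho^d$. By Lemma \ref{multisets} and
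\eqref{pieri}, the number of fixed points is
\[
\sum_{a+b=k} h_a h_b
= \sum_{\ell=0}^{\lfloor k/2 \rfloor} (k - 2\ell + 1) \, s_{(k-\ell,\ell)}.
\]
This is $X(\zeta^d)$, because $\zeta^{dn} = 1$ and
$h_{k-2\ell}(1,1) = k - 2\ell + 1$.

If $d$ is odd, then $r^d = \rho^d \sigma$, so a fixed point has equally many
blue and red diameters. In any D-multidissection with equally many blue and
red diameters, all the diameters coincide, and so $\sigma$ fixes it. The fixed
points of $r^d$ are therefore the pairs fixed by $\rho^d$ with $|A| = |B|$.
There are none if $k$ is odd. If $k$ is even, Lemma \ref{multisets} and
\eqref{pieri} show that their number is
\[
h_{k/2}^2 = \sum_{\ell=0}^{k/2} s_{(k-\ell,\ell)}.
\]
In both cases this is $X(\zeta^d)$, because $\zeta^{dn} = -1$ and
$h_{k-2\ell}(1,-1)$ is $0$ for odd $k$ and $1$ for even $k$.
\end{proof}

We close with two remarks. First, the reduction of odd powers of $r$ to type
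C follows \cite{Rh}, where the fixed points are said to contain no diameters.
There is one exception: when $n$ is odd, $r^n$ fixes a diameter taken once in
each color. The argument above includes this case. Second, a pair $(A,B)$ is
a single multiset on $2n$ letters. The number of D-multidissections of
$\mathbb{P}_{2n}$ with $k$ edges, given as a sum in
\cite[Corollary 4.3]{Rh}, is thus seen bijectively to be
$\binom{2n+k-1}{k}$.

\end{document}
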